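\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\spn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GF}{GF}

\title{Counting representable matroids with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
We show that, uniformly for $4 \le s \le n/2$, there are $2^{\Theta(sn^2)}$ matroids on $n$ elements that are representable over some field and have no $U_{s,2s}$-minor. Excluding instead any fixed matroid with at least two nonbases leaves $2^{\Theta(n^3)}$ representable matroids.
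\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a rank-$r$ matroid with ground set $E$; our terminology follows Oxley [\ref{oxley}]. A \emph{nonbasis} of $M$ is a dependent $r$-element subset of $E$, and $M$ is the \emph{uniform} matroid $U_{r,|E|}$ if it has no nonbases. We call $M$ \emph{representable} if it is the column matroid of a matrix over some field, which may depend on $M$. A rank-$\rho$ matroid $N$ on a set $G \subseteq E$ is a \emph{minor} of $M$ if and only if there is an $(r-\rho)$-element set $Z \subseteq E - G$ such that the bases of $N$ are exactly the sets $S \in \binom{G}{\rho}$ for which $Z \cup S$ is a basis of $M$. Every uniform matroid is isomorphic to a minor of some $U_{s,2s}$. We write $[n] = \{1,\dotsc,n\}$ and take logarithms to base two.

Nelson [\ref{nelson}] showed that almost no matroids are representable, by bounding the number of representable matroids on $[n]$ by $2^{n^3/4}$ for $n \ge 12$. He conjectured that this exponent is asymptotically correct. Over a fixed finite field the count is only $2^{\Theta(n^2)}$, so one would like to know which property of a class of matroids accounts for the extra factor of $n$.

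The natural candidate is the presence of large uniform minors. No $\GF(q)$-representable matroid has a $U_{q,2q}$-minor, and much of structural matroid theory is guided by the hope that excluding a uniform minor can replace the assumption of a fixed finite field; see Geelen [\ref{geelen}], Geelen, Gerards and Whittle [\ref{ggw}] and, for a recent instance, Ge [\ref{ge}]. However, excluding a uniform minor restricts neither the size of the field nor its characteristic, as spikes and Dowling geometries show, so one cannot simply count matrices. To our knowledge, nothing better than a cubic exponent was known for the representable matroids that omit a general uniform minor. We determine the order of the exponent, including its dependence on the minor.

\begin{theorem}\label{main}
For $s \ge 2$, at most $2^{25sn^2}$ representable matroids on $[n]$ have no $U_{s,2s}$-minor. If $4 \le s \le n/2$, then there are at least $2^{sn^2/400}$ such matroids.
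\end{theorem}

For fixed $s$, all fields together therefore give an exponent of the same order as $\GF(2)$ alone. For $s = \floor{n/2}+1$ the hypothesis is empty, and we recover Nelson's bound up to the constant. Comparing the two bounds also shows that almost all representable matroids on $[n]$ have a $U_{s,2s}$-minor with $s = \floor{n/30000}$. Theorem~\ref{byrank} gives the corresponding result for each rank. We have not tried to optimise constants, and our bounds do not decide Nelson's conjecture.

The proof has two parts. The first is a bound on the number of zero-patterns, over all fields at once, that obey a local constraint (Theorem~\ref{maintech}). It builds on the arguments of R\'onyai, Babai and Ganapathy [\ref{rbg}] and Nelson [\ref{nelson}]. The second says that a representation with many free parameters forces a large uniform minor.

\begin{theorem}\label{dimension}
Let $s \ge 2$ and let $[I|A]$ represent an $n$-element matroid with no $U_{s,2s}$-minor. Then the field generated by the entries of $A$ has transcendence degree at most $8sn$ over its prime field.
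\end{theorem}

A generic matrix with $s-1$ rows shows that this is tight up to the constant when $n \ge 2s$.

Two further results show that the hypotheses of Theorem~\ref{main} are close to necessary. First, most excluded minors leave the exponent cubic.

\begin{theorem}\label{cubic}
If $N$ is a matroid with at least two nonbases and $n$ is sufficiently large, then at least $2^{n^3/2000}$ representable matroids on $[n]$ have no $N$-minor.
\end{theorem}

This leaves the matroids $N$ with exactly one nonbasis. We have not settled that case, and state a conjecture for it in Section~\ref{othersection}. Second, without representability, excluding a uniform minor need not change the order of the exponent.

\begin{theorem}\label{general}
For $n \ge 2$, at least $2^{\frac{1}{4n}\binom{n}{\floor{n/2}}}$ matroids on $[n]$ have no $U_{15,30}$-minor.
\end{theorem}

By a theorem of Bansal, Pendavingh and van der Pol [\ref{bpvdp}], this exponent is within a factor of $8+o(1)$ of that for all matroids. Pendavingh and van der Pol showed that excluding $U_{2,k}$ or $U_{3,6}$ does lower the order of the exponent [\ref{pvdpminor}], and that almost all matroids have any given uniform minor [\ref{pvdpbases}].

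\section{Zero-Patterns}

Let $\bx = (x_1,\dotsc,x_m)$. For nonzero $f \in \bZ[\bx]$, let $\norm{f}$ be the sum of the absolute values of the coefficients of $f$, and define the \emph{size} of $f$ to be $\max(\deg f, \log\norm{f})$. The size of a product is at most the sum of the sizes of its factors.

Evaluation at a point of $\bF^m$, for any field $\bF$, is a homomorphism on $\bZ[\bx]$ whose kernel is prime. We can therefore treat all fields together by working with prime ideals. Given $f_1,\dotsc,f_\nu \in \bZ[\bx]$, the \emph{pattern} of a prime $P$ is the set $\{j \in [\nu] \colon f_j \in P\}$. The \emph{dimension} of a prime $Q$ is the Krull dimension of $\bZ[\bx]/Q$, and $\bF_Q$ denotes the field of fractions of this ring. We use two standard facts; see [\ref{eisenbud}].
\begin{enumerate}[(i)]
\item If $Q$ has dimension $i$, then the transcendence degree of $\bF_Q$ over its prime field is $i$ in positive characteristic and $i-1$ in characteristic zero.
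\item If $Q$ has dimension $i$ and $f \notin Q$, then there are finitely many minimal primes over $Q + (f)$, and each has dimension $i-1$.
\end{enumerate}
The second follows from Krull's principal ideal theorem, since $\bZ[\bx]$ is catenary and all its maximal ideals have height $m+1$.

The next theorem is in the spirit of the container method, which goes back to Kleitman and Winston [\ref{kw}] and was applied to matroids in [\ref{bpvdp}]. Our containers are irreducible varieties, and each step shrinks a container by imposing one equation from a short list. Over a single field, a bound of this type follows from B\'ezout's inequality [\ref{heintz}]. To cover every characteristic at once, we finish with the subset-sum pigeonhole argument of [\ref{nelson}].

\begin{theorem}\label{maintech}
Let $f_1,\dotsc,f_\nu \in \bZ[x_1,\dotsc,x_m]$, let $\cP$ be a set of primes, and let $b_i,d_i \ge 1$ be real numbers for $i \in [m+1]$. Suppose that, for every prime $Q$ of dimension $i \ge 1$, there is a set $T(Q) \subseteq \bZ[\bx] - Q$ such that
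\begin{itemize}
\item $T(Q)$ has at most $b_i$ members, each of size at most $d_i$, and
\item each $P \in \cP$ that contains $Q$ either has the same pattern as $Q$ or meets $T(Q)$.
\end{itemize}
Then the primes in $\cP$ have at most $\prod_{i=1}^{m+1} (11\, b_i d_i)$ different patterns.
\end{theorem}
\begin{proof}
For a prime $Q$, let $z(Q)$ be the number of patterns of those primes in $\cP$ that contain $Q$. Let $w_i = \prod_{j=1}^{i}(2b_jd_j)$, so $w_0 = 1$. Call a finite family of polynomials \emph{dissociated modulo $Q$} if no nontrivial linear combination of its members with coefficients in $\{-1,0,1\}$ lies in $Q$. We prove the following by induction on $i$.

\medskip
\noindent\emph{Claim. For each prime $Q$ of dimension $i$ there is an integer $c \ge 0$ such that, for every positive integer $K$, some family of at least $z(Q)K^i/w_i$ polynomials of size at most $iK + c$ is dissociated modulo $Q$.}
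\medskip

Suppose first that $z(Q) \le 1$; this includes the case $i = 0$, in which $Q$ is maximal. If $\bF_Q$ has positive characteristic, choose $i$ variables whose images in $\bF_Q$ are algebraically independent, and take the $K^i$ monomials in these variables with all exponents less than $K$. In characteristic zero, do the same with $i-1$ variables, and multiply each monomial by each of $1,2,4,\dotsc,2^{K-1}$. A nonempty signed sum of distinct powers of two is a nonzero integer, so in both cases the family is dissociated modulo $Q$, and the claim holds with $c = 0$.

Now suppose that $z(Q) \ge 2$. Each $P \in \cP$ that contains $Q$ and has a different pattern from $Q$ contains a minimal prime over $Q + (f)$ for some $f \in T(Q)$. Hence there is some $f \in T(Q)$ for which the minimal primes $Q_1,\dotsc,Q_\ell$ over $Q+(f)$ satisfy
\[\sum_{j=1}^{\ell} z(Q_j) \ge \frac{z(Q)-1}{b_i} \ge \frac{z(Q)}{2b_i}.\]
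These primes are pairwise incomparable, so for each $j$ there is a polynomial $g_j$ that lies outside $Q_j$ but in all the others. The choices of $f$ and the $g_j$ do not depend on $K$. Each $Q_j$ has dimension $i-1$; let $\cH_j$ be the family that the claim gives for $Q_j$ and $K$. Consider the family
\[\left(f^a g_j h \colon\ 0 \le a \le \floor{K/d_i},\ j \in [\ell],\ h \in \cH_j\right).\]
It has at least
\[\frac{K}{d_i}\cdot\frac{z(Q)}{2b_i}\cdot\frac{K^{i-1}}{w_{i-1}} = \frac{z(Q)K^i}{w_i}\]
members, and their sizes are at most $iK + c$ for some $c$ independent of $K$.

Suppose that a nontrivial combination of this family with coefficients in $\{-1,0,1\}$ lies in $Q$. Write it as $\sum_a f^a \sum_j g_j h_{aj}$, where $h_{aj}$ is a combination of $\cH_j$. Let $a$ be least such that some $h_{aj}$ is a nontrivial combination, and fix such a $j$. As $Q$ is prime and $f \notin Q$, the sum remains in $Q$ after division by $f^a$. The ideal $Q_j$ contains $Q$, $f$ and every $g_{j'}$ with $j' \ne j$, so it contains $g_jh_{aj}$. Since $g_j \notin Q_j$, we get $h_{aj} \in Q_j$, contrary to the choice of $\cH_j$. This proves the claim.

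Apply the claim to the zero ideal, which has dimension $m+1$. Let $z = z((0))$, $k = \ceil{zK^{m+1}/w_{m+1}}$ and $D = (m+1)K + c$. We obtain $k$ polynomials of size at most $D$ whose $2^k$ subset sums are all different. These sums have degree at most $D$ and coefficients of absolute value at most $k2^D$. Therefore, as $K \to \infty$,
\[k \le \binom{D+m}{m}\log\left(k2^{D+1}+1\right) = (1+o(1))\frac{((m+1)K)^{m+1}}{m!}.\]
It follows that
\[z \le \frac{(m+1)^{m+1}}{m!}\,w_{m+1} \le (m+1)e^{m+1}w_{m+1} \le (2e)^{m+1}w_{m+1},\]
which gives the theorem because $4e < 11$.
\end{proof}

\section{Free Parameters}

In this section we prove Theorem~\ref{dimension}. Let $M$ be represented by vectors $(v_e \colon e \in E)$ that span a space $V$, and for $X \subseteq E$ write $\spn{X}$ for the span of $\{v_e \colon e \in X\}$. For $e \in E$, define
\[L_M(e) = \bigcap\left\{\spn{X} \colon X \subseteq E - e,\ v_e \in \spn{X}\right\},\]
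where the empty intersection is $V$. Equivalently, $L_M(e)$ is the intersection of the spans of the circuits containing $e$. It contains $v_e$, and it contains every vector that could replace $v_e$ without changing the matroid. Its dimension is a linear version of the \emph{freedom} of $e$, which was introduced by Duke [\ref{duke}] and used by Geelen and Whittle [\ref{gw}] to control inequivalent representations.

We need two properties, for $e,f \in E$.
\begin{enumerate}[(a)]
\item If $v_f \in L_M(e)$, then $L_M(f) \subseteq L_M(e)$.
\item If $e \ne f$ and $M/f$ is represented in $V/\spn{f}$ by the images of the given vectors, then $L_{M/f}(e)$ contains the image of $L_M(e)$.
\end{enumerate}
For (a), let $C$ be a circuit containing $e$. Then $v_f \in \spn{C}$, so some circuit $C' \subseteq C \cup \{f\}$ contains $f$, and $L_M(f) \subseteq \spn{C'} \subseteq \spn{C}$. For (b), note that if $X$ spans $e$ in $M/f$, then $X \cup \{f\}$ spans $e$ in $M$.

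\begin{lemma}\label{freedom}
Let $s \ge 2$, and let $M$ be a nonempty represented matroid with no $U_{s,2s}$-minor and with $|E| \ge 2r(M)$. Then $\dim L_M(e) \le 8s$ for some $e \in E$.
\end{lemma}
\begin{proof}
Let $\phi(j) = 0$ for $j \le 2s$, and $\phi(j) = 1 - 2s/j$ for $j \ge 2s$; this function is nondecreasing. Set $\Phi(M) = \sum_{e \in E}\phi(\dim L_M(e))$. We show by induction on the rank that $\Phi(M) \le \tfrac{3}{2}r(M)$ for every represented matroid $M$ with no $U_{s,2s}$-minor. This suffices: if $|E| \ge 2r(M)$, then some $e$ has $\phi(\dim L_M(e)) \le \tfrac{3}{4}$, which means that $\dim L_M(e) \le 8s$.

We may assume that $\Phi(M) > 0$. Choose $f$ so that $L = L_M(f)$ has the largest possible dimension $j$. Then $j \ge 2s+1$, and in particular $f$ is not a loop. Let $X = \{e \in E \colon v_f \in L_M(e)\}$, so $f \in X$. By (a) and the choice of $f$, each $e \in X$ has $L_M(e) = L$. Thus the vectors of $X$ lie in $L$, and every circuit contained in $X$ spans $L$ and so has $j+1$ elements. If $|X| \ge j+s$, then $M|X \cong U_{j,|X|}$ has a $U_{s,2s}$-minor. Hence $|X - f| \le j+s-2$.

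By (b), we have $\dim L_{M/f}(e) \ge \dim L_M(e)$ for $e \notin X$, and $\dim L_{M/f}(e) \ge j-1$ for $e \in X - f$. Therefore
\begin{align*}
\Phi(M) - \Phi(M/f) &\le \phi(j) + (j+s-2)\left(\phi(j) - \phi(j-1)\right)\\
&= 1 - \frac{2s}{j} + \frac{2s(j+s-2)}{j(j-1)}\\
&= 1 + \frac{2s(s-1)}{j(j-1)} < \frac{3}{2}.
\end{align*}
Since $r(M/f) = r(M)-1$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
We use induction on $n$, the case $n = 0$ being trivial. Let $M$ be the matroid of $[I|A]$. Pivoting in $A$ preserves both $M$ and the field generated by the entries. Transposing $A$ preserves the field and replaces $M$ by its dual, which also has no $U_{s,2s}$-minor. We may thus assume that $n \ge 2r(M)$, and take an element $e$ given by Lemma~\ref{freedom}.

If $e$ is a coloop, then it labels a zero row of $A$; we remove this row and apply induction. Otherwise we may pivot so that $e$ labels a column of $A$. Let $A'$ consist of the other columns of $A$, and let $\bF'$ be the field generated by their entries. By induction, $\bF'$ has transcendence degree at most $8s(n-1)$. The space $L_M(e)$ is an intersection of subspaces spanned by columns of $[I|A']$, so it has a basis of vectors with entries in $\bF'$. The column $e$ is a linear combination of these at most $8s$ vectors. Adjoining the coefficients of this combination to $\bF'$ gives a field that contains all entries of $A$ and has transcendence degree at most $8sn$.
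\end{proof}

\section{The Number of Representable Matroids with No Uniform Minor}

We next treat each rank separately. By duality it is enough to consider $r \le n/2$.

\begin{theorem}\label{byrank}
Let $s \ge 2$ and $1 \le r \le n/2$, and let $k(n,r,s)$ be the number of rank-$r$ representable matroids on $[n]$ with no $U_{s,2s}$-minor. Then
\[k(n,r,s) \le \binom{n}{r}^{25sn}.\]
If $4 \le s \le r$, then also $k(n,r,s) \ge \binom{n}{r}^{sn/200}$.
\end{theorem}
\begin{proof}[Proof of the upper bound]
Fix $R \in \binom{[n]}{r}$; we count the matroids in which $R$ is a basis. Let $C = [n] - R$, let $\bx$ be an $R \times C$ matrix of indeterminates, and let $m = r(n-r)$, so that $m + 1 \le rn \le 2m$. For $B \in \binom{[n]}{r}$, let $p_B \in \bZ[\bx]$ be the determinant of the columns of $[I|\bx]$ indexed by $B$. Up to sign, $p_B$ is a subdeterminant of $\bx$ of order $t = |R - B|$, so it has size at most $\max(t,\log t!) \le t^2$.

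For a prime $Q$, let $A_Q$ be the image of $\bx$ over $\bF_Q$, and let $M(Q)$ be the matroid of $[I|A_Q]$. The pattern of $Q$ with respect to the polynomials $p_B$ is the set of nonbases of $M(Q)$. Let $\cP$ be the set of primes $P$ for which $M(P)$ has no $U_{s,2s}$-minor. Each matroid to be counted has a representation $[I|A]$, and it equals $M(P)$ for the kernel $P$ of evaluation at $A$. It therefore suffices to bound the number of patterns of $\cP$. We apply Theorem~\ref{maintech} with
\[t_i = \frac{128sm}{i}, \qquad d_i = t_i^2, \qquad b_i = \begin{cases}\binom{n}{r} & \text{if } i \le 8sn+1,\\ 4^s & \text{otherwise.}\end{cases}\]

Let $Q$ be a prime of dimension $i \ge 1$. If $i \le 8sn+1$, then $t_i \ge 128m/(9n) \ge r$, and we take $T(Q)$ to consist of all the $p_B$ that are not in $Q$.

Suppose that $i > 8sn+1$. Let $g$ be the largest integer with $8sng < i-1$. Then $1 \le g \le r$, and
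\[g \ge \frac{g+1}{2} \ge \frac{i-1}{16sn} \ge \frac{i}{32sn}.\]
Partition $R$ into sets $R_1,\dotsc,R_g$, each of cardinality at most
\[\ceil{r/g} \le 2r/g \le 64snr/i \le t_i,\]
and partition $C$ arbitrarily into sets $C_1,\dotsc,C_g$. This divides $A_Q$ into $g^2$ blocks. Let $M_{\alpha\beta}$ be the matroid of $[\,I\,|\,A_Q[R_\alpha,C_\beta]\,]$; it is obtained from $M(Q)$ by contracting $R - R_\alpha$ and deleting $C - C_\beta$. If no $M_{\alpha\beta}$ had a $U_{s,2s}$-minor, then by Theorem~\ref{dimension} the transcendence degree of $\bF_Q$ would be at most
\[\sum_{\alpha,\beta \in [g]} 8s\left(|R_\alpha| + |C_\beta|\right) = 8sng < i-1,\]
which is impossible for a prime of dimension $i$.

So some $M_{\alpha\beta}$ has a $U_{s,2s}$-minor. Hence there are disjoint sets $Z,G \subseteq [n]$, with $R - R_\alpha \subseteq Z$ and $|G| = 2s$, such that $Z \cup S$ is a basis of $M(Q)$ for every $S \in \binom{G}{s}$. Let
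\[T(Q) = \left\{p_{Z \cup S} \colon S \in \tbinom{G}{s}\right\}.\]
This set avoids $Q$ and has at most $4^s$ members, each of size at most $|R_\alpha|^2 \le d_i$. If a prime $P$ avoids $T(Q)$, then $Z$ and $G$ give a $U_{s,2s}$-minor of $M(P)$. Thus every $P \in \cP$ meets $T(Q)$, and the hypotheses of Theorem~\ref{maintech} hold.

We have $\prod_{i=1}^{m+1} t_i = (128sm)^{m+1}/(m+1)! \le (128es)^{m+1}$. Allowing for the choice of $R$, we obtain
\[k(n,r,s) \le \binom{n}{r}^{8sn+2}\left(11\cdot 4^s(128es)^2\right)^{m+1}.\]
Since $s \ge 2$, we have $11(128e)^2 < 2^{21} < 2^{11s}$ and $s^2 \le 4^s$. The second factor is therefore at most $2^{15srn}$, which is at most $\binom{n}{r}^{15sn}$ because $\binom{n}{r} \ge 2^r$. The upper bound follows.
\end{proof}

The examples for the lower bound generalise spikes, in which dependent transversals record subset sums; see [\ref{geelen}].

\begin{proof}[Proof of the lower bound]
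Let
\[t = \ceil{s/4},\quad u = r-t,\quad a = \floor{r/2},\quad b = \floor{n/r},\quad \ell = n - r - a(b-1).\]
As $4 \le s \le r \le n/2$, we have $t \le s-3$, $r/3 \le a \le u$, $b \ge 2$ and $\ell \ge (n-r)/2 \ge n/4$. Let $y_1,\dotsc,y_u,z_1,\dotsc,z_t$ be a basis of $\bQ^r$, and put $y = \sum_i y_i$ and $z = \sum_h z_h$. For each $t \times \ell$ matrix $\gamma$ with entries in $\{0,\dotsc,b^a-1\}$, let $M_\gamma$ be the matroid of the following lists of vectors:
\begin{align*}
E_0 &= (z_1,\dotsc,z_t),\\
E_i &= (y_i + jb^{i-1}z \colon 0 \le j < b) && \text{for } 1 \le i \le a,\\
E_i &= (y_i) && \text{for } a < i \le u,\\
E_{u+1} &= \left(y + \textstyle\sum_h \gamma_{hp}z_h \colon p \in [\ell]\right).
\end{align*}
There are $n$ vectors in all, and they span $\bQ^r$. We label them $1,\dotsc,n$ in the order shown.

Fix $h \in [t]$ and $p \in [\ell]$. Take all of $E_0$ except $z_h$, the $p$th vector of $E_{u+1}$, and one vector from each of $E_1,\dotsc,E_u$, using the index $j_i$ in $E_i$ for $i \le a$. These $r$ vectors are dependent exactly when $\gamma_{hp} = \sum_{i \le a} j_ib^{i-1}$. Hence $M_\gamma$ determines $\gamma$.

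Let $X$ be an initial segment of $[n]$, and let $\lambda(X) = r(X) + r([n]-X) - r$, which is the dimension of $\spn{X} \cap \spn{[n]-X}$. Work modulo $\spn{E_0}$. If the last element of $X$ is in $E_i$ with $1 \le i \le u$, then the two spans lie in the span of $y_1,\dotsc,y_i$ and in the span of $y_i,\dotsc,y_u,y$ respectively, and these meet in dimension at most $2$. In all other cases one of the two spans has dimension at most $1$. Thus $\lambda(X) \le t+2 < s$. If $M_\gamma$ had a $U_{s,2s}$-minor, then some initial segment would contain exactly $s$ of its elements. These $s$ elements have connectivity $s$ in the minor, and the connectivity function does not increase on taking minors. So $M_\gamma$ has no $U_{s,2s}$-minor.

Finally, $\binom{n}{r} \le (e(b+1))^r \le b^{4r} \le b^{12a}$ and $t\ell \ge sn/16$. The number of choices of $\gamma$ is therefore $b^{at\ell} \ge \binom{n}{r}^{sn/192}$.
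\end{proof}

Theorem~\ref{main} now follows. For the upper bound we use duality and the inequality $\sum_{r=0}^n \binom{n}{r}^{25sn} \le (2^n)^{25sn}$. For the lower bound we take $r = \floor{n/2}$, for which $\binom{n}{r} \ge 2^{n/2}$.

\section{Other Classes}\label{othersection}

To prove Theorem~\ref{cubic}, we take a random matrix over a field large enough that its nonbases are far apart, but small enough that they are numerous.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Let $\rho \ge 1$ be the rank of $N$, and let $r = \floor{n/2}$, $a = \floor{n/8}$ and $q = 2^{\ceil{3n/4}}$. Let $A$ be a uniformly random $r \times n$ matrix over $\GF(q)$. A \emph{close pair} is a pair of distinct dependent $r$-sets $B,B'$ of columns with $|B - B'| \le \rho$. If $A$ has no close pair, then it has rank $r$, and its matroid has no $N$-minor, since two nonbases of such a minor would extend to a close pair.

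Let $B,B'$ be distinct $r$-sets and let $e \in B - B'$. The set $B - e$ is dependent with probability at most $2/q^2$, and $B'$ is dependent with probability at most $2/q$. If we condition on all columns other than $e$, and $B - e$ is independent, then $B$ is dependent with probability $1/q$. So $B$ and $B'$ are both dependent with probability at most $4/q^2$. The probability that $A$ has a close pair is thus at most $2^n(n+1)^{2\rho}\cdot 4/q^2 = o(1)$.

Call the last $a$ columns \emph{new} and the others \emph{old}, and call a hyperplane of $\GF(q)^r$ \emph{old} if it is spanned by old columns. Condition on a choice of old columns with no close pair. Then any $r-1$ old columns are independent, and no hyperplane contains more than $r$ old columns. For large $n$, the number of old hyperplanes is therefore at least
\[\frac{1}{r}\binom{n-a}{r-1} \ge 2^{0.86n};\]
here we use that $\tfrac78 H(\tfrac47) > 0.862$, where $H$ is the binary entropy function. The events that a given new column lies in the various old hyperplanes are pairwise independent, and each has probability $1/q$. The number that occur has mean at least $2^{0.11n-1}$ and variance at most its mean. By Chebyshev's inequality and a union bound, with probability $1-o(1)$ every new column lies in at least $2^{n/10}$ old hyperplanes. Call $A$ \emph{good} if this holds and $A$ has no close pair. For large $n$ there are at least $\tfrac12 q^{rn}$ good matrices.

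Let $A$ be good and let $e$ be a new column. Let $W$ be the span of the linear functionals defining the old hyperplanes that contain $e$, and let $k = \dim W$. Each of these functionals is determined up to a scalar by the old columns on which it vanishes, so within $W$ it is determined up to a scalar by $k-1$ of them. Hence $\binom{n}{k-1} \ge 2^{n/10}$, which gives $k \ge n/100$ because $H(\tfrac{1}{100}) < \tfrac{1}{10}$.

The space $W$ is determined by the old columns and the matroid of $A$. Given these, there are thus at most $q^{r-n/100}$ possibilities for each new column. It follows that each matroid arises from at most $q^{rn - an/100}$ good matrices. For large $n$, the good matrices therefore give at least $\tfrac12 q^{an/100} \ge 2^{n^3/2000}$ matroids.
\end{proof}

For Theorem~\ref{general}, we carry out the construction of Knuth [\ref{knuth}] and Graham and Sloane [\ref{gs}] inside a lift of a binary matroid. The use of linear dependence over $\GF(2)$ to meet every subcube of a given dimension is due to Ellis, Ivan and Leader [\ref{eil}].

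\begin{proof}[Proof of Theorem~\ref{general}]
Let $r = \floor{n/2}$. A random square binary matrix is nonsingular with probability greater than $\tfrac14$, so there are $n$ vectors in $\GF(2)^r$ of whose $r$-subsets at least a quarter are bases. Let $r_0$ be their rank function on $[n]$. Group the bases by the sum of their labels modulo $n$, and let $\cH$ be a largest group. Then $|\cH| \ge \frac{1}{4n}\binom{n}{r}$, and no two members of $\cH$ differ by exchanging a single element.

The function $r_1(X) = \min(|X|,r,r_0(X)+1)$ is the rank function of a matroid, namely a truncation of the Higgs lift. It takes the value $r$ on each $B \in \cH$, and on each set obtained from such a $B$ by one exchange. Given $\cH' \subseteq \cH$, define $r'$ from $r_1$ by lowering the value on each member of $\cH'$ to $r-1$. Adding an element to a set still increases $r'$ by $0$ or $1$. For distinct $e,f \notin X$, the inequality
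\[r'(X \cup \{e\}) + r'(X \cup \{f\}) \ge r'(X) + r'(X \cup \{e,f\})\]
could only fail if a set on the left is in $\cH'$, and in that case both sides equal $2r-1$. So $r'$ is the rank function of a rank-$r$ matroid, and we obtain $2^{|\cH|}$ different matroids. Every basis $B$ of any of them has $r_0(B) \ge r-1$.

Suppose that one of these matroids has a $U_{15,30}$-minor. Then there are disjoint sets $Z,G$, with $|Z| = r-15$ and $|G| = 30$, such that $r_0(Z \cup S) \ge r-1$ for all $S \in \binom{G}{15}$. In particular, $\GF(2)^r/\spn{Z}$ has dimension at most $16$. Since $\binom{30}{5} > 2 \cdot 2^{16}$, three distinct $5$-subsets of $G$ have the same sum in this quotient. Choose $S \in \binom{G}{15}$ containing all three. The vectors of $S$ satisfy two independent linear relations modulo $\spn{Z}$, so $r_0(Z \cup S) \le r-2$, a contradiction.
\end{proof}

We return to the case that Theorems~\ref{main} and~\ref{cubic} leave open. If $N$ has exactly one nonbasis, then no uniform matroid has an $N$-minor, so Theorem~\ref{dimension} has no direct analogue. However, imposing a single nonbasis on a large uniform minor creates a copy of $N$. This suggests that the parameters of such minors cannot be used to produce many different matroids.

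\begin{conjecture}\label{onenonbasis}
If $N$ has exactly one nonbasis, then there are $2^{O(n^2)}$ representable matroids on $[n]$ with no $N$-minor.
\end{conjecture}

The conjecture has a consequence for excluded-minor characterisations. If each matroid in a finite list has at least two nonbases, then excluding the list keeps every sparse paving matroid whose nonbases are sufficiently far apart. There are doubly exponentially many of these, so by [\ref{nelson}] most are not representable. A minor-closed class of representable matroids with finitely many excluded minors must therefore exclude a matroid with at most one nonbasis. Conjecture~\ref{onenonbasis} and Theorem~\ref{main} together would imply that every such class has only $2^{O(n^2)}$ members on $[n]$, as is the case over a fixed finite field.

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

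\item\label{bpvdp}
N. Bansal, R. A. Pendavingh and J. G. van der Pol,
On the number of matroids,
Combinatorica 35 (2015), 253--277.

\item\label{duke}
R. Duke,
Freedom in matroids,
Ars Combin. 26B (1988), 191--216.

\item\label{eisenbud}
D. Eisenbud,
Commutative Algebra with a View Toward Algebraic Geometry,
Springer, 1995.

\item\label{eil}
D. Ellis, M.-R. Ivan and I. Leader,
Tur\'an densities for daisies and hypercubes,
Bull. Lond. Math. Soc. 56 (2024), 3838--3853.

\item\label{ge}
W. Ge,
Unavoidable flats in matroids excluding a uniform minor,
arXiv:2610.41096.

\item\label{geelen}
J. Geelen,
Some open problems on excluding a uniform matroid,
Adv. in Appl. Math. 41 (2008), 628--637.

\item\label{ggw}
J. Geelen, B. Gerards and G. Whittle,
The highly connected matroids in minor-closed classes,
Ann. Comb. 19 (2015), 107--123.

\item\label{gw}
J. Geelen and G. Whittle,
Inequivalent representations of matroids over prime fields,
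Adv. in Appl. Math. 51 (2013), 1--175.

\item\label{gs}
R. L. Graham and N. J. A. Sloane,
Lower bounds for constant weight codes,
IEEE Trans. Inform. Theory 26 (1980), 37--43.

\item\label{heintz}
J. Heintz,
Definability and fast quantifier elimination in algebraically closed fields,
Theoret. Comput. Sci. 24 (1983), 239--277.

\item\label{kw}
D. J. Kleitman and K. J. Winston,
On the number of graphs without 4-cycles,
Discrete Math. 41 (1982), 167--172.

\item\label{knuth}
D. E. Knuth,
The asymptotic number of geometries,
J. Combin. Theory Ser. A 16 (1974), 398--400.

\item\label{nelson}
P. Nelson,
Almost all matroids are nonrepresentable,
Bull. Lond. Math. Soc. 50 (2018), 245--248.

\item\label{oxley}
J. Oxley,
Matroid Theory, 2nd ed.,
Oxford University Press, 2011.

\item\label{pvdpminor}
R. A. Pendavingh and J. G. van der Pol,
Counting matroids in minor-closed classes,
J. Combin. Theory Ser. B 111 (2015), 126--147.

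\item\label{pvdpbases}
R. A. Pendavingh and J. G. van der Pol,
On the number of bases of almost all matroids,
Combinatorica 38 (2018), 955--985.

\item\label{rbg}
L. R\'onyai, L. Babai and M. K. Ganapathy,
On the number of zero-patterns of a sequence of polynomials,
J. Amer. Math. Soc. 14 (2001), 717--735.

\end{list}

\end{document}
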